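\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wrho}{\widetilde{\rho}}
\newcommand{\ralg}{\rho_{\mathrm{alg}}}
\newcommand{\Gsign}{\textup{G-sign}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\QR}{\QQ R_{\widehat G}^{(-1)^d}}
\newcommand{\del}{\partial}

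\title[The $\rho$-invariant and algebraic coboundaries]{The additivity of the $\rho$-invariant \\ via algebraic coboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crowley and Macko proved that the reduced $\rho$-invariant associated to a finite group $G$ is a homomorphism on the structure group of a closed oriented topological manifold of odd dimension at least $5$. We give a short proof. The formula which defines $\rho$ by the $G$-signature of a coboundary makes sense for locally Poincar\'e chain complexes over $BG$. There it is additive under direct sum, and direct sum is the addition in Ranicki's structure group. The proof uses neither periodicity nor analysis.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix a finite group $G$. A closed oriented topological manifold $M$ of dimension $2d-1$ with a map $\lambda \colon M \to BG$ has a $\rho$-invariant
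\[
\rho(M,\lambda) \in \QR ,
\]
which is a rational virtual representation of $G$ taken modulo the regular representation. It goes back to Atiyah and Singer \cite[Section 7]{AS} and is central to Wall's work on fake lens spaces \cite[Chapter 14]{Wall}.

Suppose that $2d-1 \geq 5$. The structure set $\sS(M)$ consists of the $h$-cobordism classes of homotopy equivalences $h \colon N \to M$ from closed topological manifolds. We orient $N$ so that $h$ has degree one and put
\[
\wrho([h]) := \rho(N,\lambda h) - \rho(M,\lambda).
\]
Ranicki's bijection $s \colon \sS(M) \to \bS_{2d}(M)$ with the algebraic structure group makes $\sS(M)$ an abelian group. Answering a question of L\"uck, Crowley and Macko proved the following theorem, of which we give a new proof.

\begin{thm}[{\cite[Theorem 1.1]{CM}}] \label{thm:main}
For every finite group $G$, every closed oriented topological manifold $M$ of dimension $2d-1 \geq 5$ and every map $\lambda \colon M \to BG$, the function
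\[
\wrho \colon \sS(M) \longrightarrow \QR
\]
is a homomorphism of abelian groups.
\end{thm}

\subsection{Outline of the proof} \label{subsec:outline}

The $\rho$-invariant of $N$ is $1/r$ times the $G$-signature of a manifold bounded by $r$ copies of $N$. The difficulty in Theorem \ref{thm:main} is that coboundaries for two structures do not visibly give a coboundary for their sum. We avoid it by allowing coboundaries to be chain complexes.

A manifold $N$ over $BG$, cut up along the dual cells of a triangulation of $BG$, gives a chain complex $C(N)$ with Poincar\'e duality over each simplex. We call such an object a \emph{local complex}. Cobordism of local complexes is a homology theory and $BG$ has the rational homology of a point. It follows that the usual formula defines $\rho(C)$ for every $(2d-1)$-dimensional local complex $C$ over $BG$, and this invariant is plainly additive under direct sum. Elements of the algebraic structure group give local complexes, and the cobordisms allowed between them are globally acyclic, so have no $G$-signature. This proves

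\begin{prop} \label{prop:alg}
The $\rho$-invariant of local complexes defines a homomorphism
\[
\ralg \colon \bS_{2d}(BG) \longrightarrow \QR .
\]
\end{prop}

The local complex underlying $s([h])$ is the kernel $\sK(h)$ of $h$, and it satisfies $C(N) \simeq C(M) \oplus \sK(h)$. Applying $\rho$ to this equivalence we obtain

\begin{thm} \label{thm:compare}
For $M$ and $\lambda$ as in Theorem \ref{thm:main} there is a commutative diagram
\[
\xymatrix{
\sS(M) \ar[rr]^-{\lambda_* \circ s} \ar[dr]_-{\wrho} & & \bS_{2d}(BG) \ar[dl]^-{\ralg} \\
& \QR . }
\]
\end{thm}

The map $\lambda_* \circ s$ is a homomorphism by the definition of the group structure on $\sS(M)$. So Proposition \ref{prop:alg} and Theorem \ref{thm:compare} together prove Theorem \ref{thm:main}.

\subsection{Earlier work} \label{subsec:history}

Crowley and Macko move a structure on $M$ to a structure on $M \times D^8$, where addition is geometric. Most of their paper concerns the Cappell--Weinberger map which does this. They construct it using mapping cylinder neighbourhoods and approximate fibrations, and identify it with the periodicity map of algebraic surgery. That identification is of independent interest and we do not reprove it. Piazza and Zenobi \cite{PZ} follow the same route for the rationalised higher $\rho$-invariant in $K$-theory.

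Weinberger, Xie and Yu \cite{WXY} prove the additivity of the higher $\rho$-invariant for arbitrary fundamental groups; see also \cite{JL}. They build a model of $\sS(M)$ from controlled topology, in which addition is disjoint union, and map it to the $K$-theory of a localisation $C^*$-algebra. They remark that Ranicki's algebraic surgery sequence could replace much of their geometric model as the input for the analysis. Here we work with Ranicki's group directly and need only signatures of finite dimensional forms.

Several of the ideas below have precedents. Higson and Roe \cite{HR} express relative $\eta$-invariants through a homomorphism on their analytic structure group (see also \cite{DG}), and $\ralg$ is an algebraic counterpart of it. Weinberger \cite{Wei} defines higher $\rho$-invariants by gluing an algebraic coboundary to a geometric one. The relation between assembly and the $G$-signature, which underlies Lemma \ref{lem:closed}, is treated in \cite[Chapter 22]{Ran92}. The proof of Lemma \ref{lem:novikov} is the classical proof of Novikov additivity \cite[Section 7]{AS}, and Lemma \ref{lem:two}(2) is the local form of a splitting from \cite[Section 2]{Ran80II}. Our contribution is to define $\rho$ on all local complexes and to observe that additivity follows.

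\begin{rem} \label{rem:decorations}
Theorem \ref{thm:main} also holds for the simple structure set, since there $\wrho$ factors through the forgetful homomorphism $\sS^s(M) \to \sS^h(M) = \sS(M)$. We take $M$ to be connected; otherwise one adds over the components.
\end{rem}

Section \ref{sec:rho} recalls the $\rho$-invariant. Section \ref{sec:alg} states the results we quote from algebraic surgery, all of which belong to the foundations of that theory. Proposition \ref{prop:alg} is proved in Section \ref{sec:local-rho} and Theorem \ref{thm:compare} in Section \ref{sec:completion}. No result proved in \cite{CM} is used.

\section{The $\rho$-invariant} \label{sec:rho}

Let $R(G)$ be the complex representation ring and $\reg \in R(G)$ the regular representation. Then $\QR$ is the $(-1)^d$-eigenspace of complex conjugation on $(\QQ \otimes R(G))/\QQ \cdot \reg$.

Let $V$ be a finite dimensional real representation of $G$ with an invariant $(-1)^d$-symmetric form, possibly degenerate. Extend the form sesquilinearly to $V \otimes \CC$ and multiply it by $i$ if $d$ is odd. The result is hermitian, so $V \otimes \CC$ is the orthogonal sum of its radical and invariant subspaces $V^+$ and $V^-$ on which the form is positive and negative definite. The \emph{$G$-signature} is
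\[
\Gsign(V) := [V^+] - [V^-] \in R(G).
\]
Conjugation multiplies it by $(-1)^d$. It is additive under orthogonal sums, changes sign with the form, and is unchanged when the form is pulled back along a surjective $G$-map. Moreover, if $V$ is non-degenerate and $I \subset V$ is an invariant subspace with $I \subset I^\perp$, then
\begin{equation} \label{eq:isotropic}
\Gsign(V) = \Gsign(I^\perp).
\end{equation}
Indeed, let $V_0$ be an invariant complement of $I$ in $I^\perp$. Then $V = V_0 \oplus V_0^\perp$ and $I$ is isotropic of half dimension in $V_0^\perp$. So $I \otimes \CC$ projects isomorphically onto both definite parts of $V_0^\perp \otimes \CC$, and $\Gsign(V_0^\perp) = 0$.

For a compact oriented $2d$-manifold $Z$ with a map to $BG$, let $\wt Z$ be the induced $G$-covering. We write $\Gsign(Z)$ for the $G$-signature of the cup product form on $H^d(\wt Z,\del \wt Z;\RR)$.

\begin{defn}[{\cite[Section 7]{AS}, \cite[Chapter 14B]{Wall}}] \label{defn:rho}
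Let $N$ be a closed oriented topological $(2d-1)$-manifold with a map $\mu \colon N \to BG$. The odd dimensional oriented topological bordism groups of $BG$ are torsion, so for some $r \geq 1$ the disjoint union of $r$ copies of $(N,\mu)$ bounds a compact oriented manifold $Z$ over $BG$. Put
\[
\rho(N,\mu) := \frac{1}{r} \, \Gsign(Z) \in \QR .
\]
\end{defn}

Independence of $r$ and $Z$ is usually deduced from the $G$-signature theorem. It also follows from the proof of Lemma \ref{lem:two}(1).

\section{The algebraic theory of surgery} \label{sec:alg}

The material in this section is due to Ranicki \cite{Ran92}. Other accounts are \cite{KMM} and, for the structure invariant, \cite[Section 2]{Ran09}.

\subsection*{Local complexes}
Let $K$ be a finite ordered simplicial complex. The objects of the additive category $\ZZ_*(K)$ are the finitely generated free abelian groups with a decomposition $F = \bigoplus_{\sigma \in K} F(\sigma)$. A morphism $F \to F'$ is a homomorphism sending each $F(\sigma)$ into $\bigoplus_{\tau \geq \sigma} F'(\tau)$. This category has a chain duality \cite[Proposition 5.1]{Ran92}. So a bounded chain complex $C$ in it has duals $C^{m-*}$ and a tensor square $C \otimes_K C$ with an action of $\ZZ_2$. An $m$-dimensional \emph{symmetric structure} on $C$ is an $m$-cycle
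\[
\phi \in W^\%(C) := \Hom_{\ZZ[\ZZ_2]}(W, C \otimes_K C),
\]
where $W$ is the standard free $\ZZ[\ZZ_2]$-resolution of $\ZZ$. It is \emph{Poincar\'e} if its leading component $\phi_0 \colon C^{m-*} \to C$ is a chain equivalence in $\ZZ_*(K)$.

A \emph{local complex} over $K$ is a symmetric Poincar\'e complex $(C,\phi)$ in $\ZZ_*(K)$. A \emph{map} of local complexes is a chain map carrying the first structure to a cycle homologous to the second. It is an \emph{equivalence}, written $\simeq$, if it is also a chain equivalence. We write $-C$ for $(C,-\phi)$ and $rC$ for the direct sum of $r$ copies of $C$.

A \emph{coboundary} $P$ for $C$ is an $(m+1)$-dimensional symmetric Poincar\'e pair $(C \to P,(\delta\phi,\phi))$ in $\ZZ_*(K)$ \cite[Chapter 1]{Ran92}. Using mapping cylinders we always arrange that $C \to P$ is the inclusion of a direct summand in each degree. Thus $\delta\phi \in W^\%(P)$ is a chain with boundary $\phi$. A coboundary for $C$ also serves as a coboundary for any equivalent complex. Two coboundaries $P$ and $P'$ for $C$ have a \emph{union} (see \cite[Section 3]{Ran80I}), the $(m+1)$-dimensional local complex
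\begin{equation} \label{eq:union}
P \cup -P' := (P \cup_C P', \ \delta\phi - \delta\phi'),
\end{equation}
where $P \cup_C P'$ is the pushout. Local complexes $C$ and $C'$ are \emph{cobordant} if $C \oplus -C'$ has a coboundary. The $m$-dimensional cobordism classes form a group $L^m(\ZZ_*(K))$ under direct sum.

\begin{thm}[{\cite[Chapter 13 and Proposition 14.5]{Ran92}}] \label{thm:homology}
There are isomorphisms $L^m(\ZZ_*(K)) \cong H_m(K;\bL^\bullet)$, natural in $K$. Here $\bL^\bullet$ is the symmetric $L$-spectrum of $\ZZ$, whose homotopy groups in odd degrees are $0$ or $\ZZ/2$.
\end{thm}

\subsection*{Assembly}
Let $B$ be an ordered simplicial complex which is a model for $BG$, with universal covering $p \colon \wt B \to B$. A local complex or coboundary \emph{over $B$} is one over a finite subcomplex, which we enlarge whenever convenient, extending by zero. The \emph{assembly} of $C$ is the chain complex of free $\ZZ G$-modules
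\[
\wt C := \bigoplus_{\tau \in \wt B} C(p\tau).
\]
Assembly is an additive functor which acts naturally on symmetric structures, and it takes local complexes and coboundaries to symmetric Poincar\'e complexes and pairs over $\ZZ G$ \cite[Chapter 9]{Ran92}. For connected $K$ the universal covering of $K$ gives in the same way the \emph{universal assembly} $A(C)$, a complex over $\ZZ[\pi_1 K]$. If $K \subset B$ then
\begin{equation} \label{eq:assembly}
\wt C = \ZZ G \otimes_{\ZZ[\pi_1 K]} A(C).
\end{equation}

\subsection*{Manifolds}
Let $Z$ be a compact oriented topological $m$-manifold. Call a map $c \colon Z \to K$ \emph{transverse} if $c$ and $c|_{\del Z}$ are transverse to the dual cells $D(\sigma,K)$. Each $Z(\sigma) = c^{-1}D(\sigma,K)$ is then a compact manifold of dimension $m-|\sigma|$. By topological transversality \cite[Essay III]{KS}, \cite[Chapter 9]{FQ}, a map which is transverse on $\del Z$ is homotopic rel $\del Z$ to a transverse map.

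\begin{thm}[{The symmetric construction, \cite[Examples 6.2 and 9.13]{Ran92}}] \label{thm:manifolds}
A transverse map $Z \to K$ determines an $(m-1)$-dimensional local complex $C(\del Z)$ over $K$ with a coboundary $C(Z)$. In particular $C(Z)$ is a local complex if $Z$ is closed. The construction has the following properties.
\begin{enumerate}
\item It takes disjoint unions to direct sums and is unaffected by enlarging $K$.
\item If $K \subset B$, the assembled pair is equivalent to the pair of chain complexes of $(\wt Z,\del \wt Z)$, with duality given by cap product with the fundamental class.
\item Let $h \colon N \to M$ be a degree one map of closed oriented manifolds, and let $c \colon M \to K$ and $ch$ be transverse. Then $h$ induces a map of local complexes $h_* \colon C(N) \to C(M)$.
\end{enumerate}
\end{thm}

The construction is the same with or without boundary. Up to replacement by an equivalent finite complex, $C(Z)$ is generated by the singular simplices which lie in some $Z(\sigma)$, each assigned to the largest such $\sigma$. The structure is obtained by applying the natural Alexander--Whitney diagonal and its higher homotopies to a relative fundamental cycle. The Poincar\'e condition can be checked one simplex of $K$ at a time, and over $\sigma$ it is Poincar\'e--Lefschetz duality for $Z(\sigma)$.

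In the situation of (3), let $h^*$ be the dual of $h_*$ and let $\phi^M$, $\phi^N$ be the two symmetric structures. The \emph{Umkehr map} is the chain map
\begin{equation} \label{eq:umkehr}
h^! := \phi^N_0 \, h^* \, (\phi^M_0)^{-1} \colon C(M) \longrightarrow C(N)
\end{equation}
in $\ZZ_*(K)$. Let $e$ be the inclusion of $C(N)$ in the mapping cone of $h^!$. The \emph{kernel} $\sK(h)$ is this mapping cone, with the image of $\phi^N$ under $e$ as its symmetric structure.

\subsection*{The structure group}
Quadratic Poincar\'e complexes and pairs in $\ZZ_*(K)$ are refinements of symmetric ones. All we need about them is that symmetrisation turns them into local complexes and coboundaries, leaves the chain complexes unchanged, and respects sums, signs and boundaries.

For connected $K$, the \emph{algebraic structure group} $\bS_{n+1}(K)$ is a cobordism group of $n$-dimensional quadratic Poincar\'e complexes in $\ZZ_*(K)$, with addition given by direct sum. Both the complexes and the cobordisms are required to have contractible universal assembly. They also satisfy a connectivity condition, which plays no role here \cite[Chapters 15 and 17]{Ran92}. The group $\bS_{n+1}(BG)$ is the direct limit of these groups over the finite connected subcomplexes of $B$.

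\begin{thm}[{\cite[Proposition 18.3 and Theorem 18.5]{Ran92}}] \label{thm:structure}
Let $M$ be a closed connected oriented topological manifold of dimension $n \geq 5$, and let $c \colon M \to K$ be a transverse homotopy equivalence to a finite simplicial complex. There is a bijection
\[
s \colon \sS(M) \longrightarrow \bS_{n+1}(K) =: \bS_{n+1}(M)
\]
with the following property. If $h \colon N \to M$ is chosen in its homotopy class so that $ch$ is transverse, then $s([h])$ is represented by a quadratic Poincar\'e complex whose symmetrisation is equivalent to $\sK(h)$.
\end{thm}

The group structure on $\sS(M)$ is defined by this bijection and does not depend on $K$ or $c$.

\section{The $\rho$-invariant of a local complex} \label{sec:local-rho}

In this section local complexes and coboundaries are over $B$. Cohomology means the real cohomology of the assembly: $H^*(P)$ is the cohomology of $\Hom_\ZZ(\wt P,\RR)$, and $H^*(P,C)$ is that of the subcomplex of cochains vanishing on $\wt C$.

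Let $P$ be a $2d$-dimensional coboundary for $C$. The leading component of its assembled structure is a chain $\delta\phi_0 \in \wt P \otimes_{\ZZ G} \wt P$. It defines a $G$-invariant pairing
\begin{equation} \label{eq:pairing}
H^d(P,C) \times H^d(P) \longrightarrow \RR, \qquad
\langle x,y \rangle_P := \sum_{g \in G} (gx \otimes gy)(\delta\phi_0),
\end{equation}
which is perfect because the assembled pair is Poincar\'e. The induced form on $H^d(P,C)$ is $(-1)^d$-symmetric, and we denote its $G$-signature by $\Gsign(P)$. This includes the case $C = 0$, in which $P$ is a local complex and the form is non-degenerate. For a manifold, Theorem \ref{thm:manifolds}(2) identifies \eqref{eq:pairing} with the cup product pairing of $\wt Z$, so that
\begin{equation} \label{eq:geometric}
\Gsign(C(Z)) = \Gsign(Z).
\end{equation}

\begin{lem} \label{lem:novikov}
If $P$ and $P'$ are $2d$-dimensional coboundaries for $C$, then
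\[
\Gsign(P \cup -P') = \Gsign(P) - \Gsign(P').
\]
\end{lem}

\begin{proof}
Put $U = P \cup -P'$. Let $J$ and $J'$ be the images of the maps
\[
j \colon H^d(P,C) = H^d(U,P') \to H^d(U), \qquad
j' \colon H^d(P',C) = H^d(U,P) \to H^d(U).
\]
By \eqref{eq:union} and \eqref{eq:pairing} we have, for every $v \in H^d(U)$,
\[
\langle jx,v \rangle_U = \langle x, v|_P \rangle_P, \qquad
\langle j'x',v \rangle_U = -\langle x', v|_{P'} \rangle_{P'} .
\]
Since \eqref{eq:pairing} is perfect, $J^\perp$ is the kernel of $H^d(U) \to H^d(P)$, which is $J'$ by exactness. Hence $I = J \cap J'$ is isotropic and $I^\perp = J + J'$. The surjection
\[
j + j' \colon H^d(P,C) \oplus H^d(P',C) \longrightarrow I^\perp
\]
pulls $\langle \, , \rangle_U$ back to the orthogonal sum of $\langle \, , \rangle_P$ and $-\langle \, , \rangle_{P'}$. Now apply \eqref{eq:isotropic}.
\end{proof}

\begin{lem} \label{lem:closed}
Let $C$ and $U$ be local complexes of dimensions $2d-1$ and $2d$.
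\begin{enumerate}
\item For some $r \geq 1$ the complex $rC$ has a coboundary.
\item $\Gsign(U) \in \QQ \cdot \reg$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking the direct limit over finite subcomplexes in Theorem \ref{thm:homology} shows that the cobordism groups of local complexes over $B$ are $H_*(B;\bL^\bullet)$. As $G$ is finite, the inclusion of a vertex $v$ in $B$ is a rational homology equivalence. So it induces an isomorphism
\[
H_*(v;\bL^\bullet) \otimes \QQ \cong H_*(B;\bL^\bullet) \otimes \QQ .
\]
The left side vanishes in odd degrees, which proves (1).

The isomorphism also shows that some $rU$ with $r \geq 1$ is cobordant to a local complex $U_0$ over $v$. The $G$-signature is a cobordism invariant. Indeed, if a $2d$-dimensional local complex $X$ has a coboundary $Y$, then by duality and exactness the image $I$ of $H^d(Y) \to H^d(X)$ satisfies $I = I^\perp$, so $\Gsign(X) = 0$ by \eqref{eq:isotropic}. Thus $r \, \Gsign(U) = \Gsign(U_0)$. Now $U_0$ is just a symmetric Poincar\'e complex over $\ZZ$, and $\wt U_0 = \ZZ G \otimes_\ZZ U_0$. Its form is an orthogonal sum of $|G|$ copies of one form, freely permuted by $G$. Hence $\Gsign(U_0)$ is a multiple of $\reg$.
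\end{proof}

\begin{defn} \label{defn:local-rho}
For a $(2d-1)$-dimensional local complex $C$ over $B$, choose $r \geq 1$ and a coboundary $P$ for $rC$, and put
\[
\rho(C) := \frac{1}{r} \, \Gsign(P) \in \QR .
\]
\end{defn}

\begin{lem} \label{lem:additive}
The element $\rho(C)$ is independent of $r$ and $P$, and depends only on the equivalence class of $C$. It satisfies
\[
\rho(C \oplus C') = \rho(C) + \rho(C'), \qquad \rho(-C) = -\rho(C).
\]
\end{lem}

\begin{proof}
Let $P$ and $P'$ be coboundaries for $rC$ and $r'C'$. If $C \simeq C'$, then $r'P$ and $rP'$ are both coboundaries for $rr'C$. Lemmas \ref{lem:novikov} and \ref{lem:closed}(2) give
\[
r' \, \Gsign(P) - r \, \Gsign(P') = \Gsign(r'P \cup -rP') \in \QQ \cdot \reg ,
\]
and dividing by $rr'$ proves the first sentence. For arbitrary $C$ and $C'$, compute $\rho(C \oplus C')$ from the coboundary $r'P \oplus rP'$ for $rr'(C \oplus C')$, and $\rho(-C)$ from $-P$.
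\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Define $\ralg(x) := \rho(C)$, where $C$ is the symmetrisation of a representative of $x \in \bS_{2d}(BG)$. Let $C'$ come from another representative. Then, over some finite connected subcomplex of $B$, the complex $C \oplus -C'$ has a coboundary $P$ with $A(P)$ contractible. By \eqref{eq:assembly} the complex $\wt P$ is contractible, so the pairing \eqref{eq:pairing} is zero. By Lemma \ref{lem:additive},
\[
\rho(C) - \rho(C') = \rho(C \oplus -C') = \Gsign(P) = 0 .
\]
So $\ralg$ is well defined. Since addition in $\bS_{2d}(BG)$ is direct sum, the same lemma shows that $\ralg$ is a homomorphism.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}} \label{sec:completion}

It remains to prove Theorem \ref{thm:compare}. Choose a homotopy equivalence $c \colon M \to K$ to a finite simplicial complex. After subdividing $K$, the map $\lambda c^{-1}$ is homotopic to a simplicial map into a simplicial model of $BG$. We take $B$ to be its simplicial mapping cylinder. Then $K$ is a subcomplex of $B$, the composite $M \to K \subset B$ represents $\lambda$, and $\lambda_* \colon \bS_{2d}(K) \to \bS_{2d}(BG)$ is induced by the inclusion.

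Make $c$ transverse. Represent a given element of $\sS(M)$ by $h \colon N \to M$ with $ch$ transverse. Then $C(M)$, $C(N)$ and $\sK(h)$ are local complexes over $B$.

\begin{lem} \label{lem:two}
With these choices:
\begin{enumerate}
\item $\rho(C(N)) = \rho(N,\lambda h)$ and $\rho(C(M)) = \rho(M,\lambda)$;
\item $C(N) \simeq C(M) \oplus \sK(h)$ as local complexes.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Lemma \ref{lem:two}, Lemma \ref{lem:additive} and Theorem \ref{thm:structure} give
\[
\wrho([h]) = \rho(C(N)) - \rho(C(M)) = \rho(\sK(h)) = \ralg(\lambda_* s([h])). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
(1) Let $Z$ be a manifold over $B$ bounded by $r$ copies of $(N,\lambda h)$, as in Definition \ref{defn:rho}. After a homotopy, $Z \to B$ restricts to $ch$ on each copy of $N$. Its image lies in a finite subcomplex, and we make it transverse rel $\del Z$. By Theorem \ref{thm:manifolds}, $C(Z)$ is a coboundary for $rC(N)$. So by \eqref{eq:geometric},
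\[
\rho(C(N)) = \frac{1}{r} \, \Gsign(C(Z)) = \frac{1}{r} \, \Gsign(Z) = \rho(N,\lambda h).
\]
The statement for $M$ is the case $h = \id$.

(2) By Theorem \ref{thm:manifolds}(3) we have $h_* \phi^N_0 h^* \simeq \phi^M_0$, and hence $h_* h^! \simeq \id$ by \eqref{eq:umkehr}. Since $\sK(h)$ is the mapping cone of $h^!$, it follows that
\[
(h_*,e) \colon C(N) \longrightarrow C(M) \oplus \sK(h)
\]
is a chain equivalence in $\ZZ_*(K)$. We check that it respects the symmetric structures. For any chain complexes $X$ and $Y$, the group $\ZZ_2$ interchanges the two mixed summands of the tensor square of $X \oplus Y$. So, with $n = 2d-1$,
\[
H_n(W^\%(X \oplus Y)) = H_n(W^\%(X)) \oplus H_n(W^\%(Y)) \oplus H_n(X \otimes_K Y).
\]
The third component of a structure $\phi$ is the chain homotopy class of the off-diagonal entry $X^{n-*} \to Y$ of $\phi_0$. Consider the image of $\phi^N$ under $(h_*,e)$. Its first component is the class of $\phi^M$ by Theorem \ref{thm:manifolds}(3). Its second is the class of the structure of $\sK(h)$ by definition. Its third is the class of
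\[
e \, \phi^N_0 \, h^* \simeq e \, h^! \, \phi^M_0 ,
\]
which is zero because $e h^! \simeq 0$. Thus $(h_*,e)$ is an equivalence of local complexes.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
Although $\sK(h)$ has contractible assembly, $\rho(\sK(h))$ need not vanish. A coboundary must satisfy Poincar\'e duality over every simplex, so the zero complex is a coboundary for $\sK(h)$ only if $\sK(h)$ is contractible over every simplex.
\end{rem}

\begin{thebibliography}{WXY21}

\bibitem[AS68]{AS}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem[CM11]{CM}
D.~Crowley and T.~Macko, \emph{The additivity of the $\rho$-invariant and periodicity in topological surgery}, Algebr. Geom. Topol. \textbf{11} (2011), 1915--1959; arXiv:1002.1917.

\bibitem[DG16]{DG}
R.~J. Deeley and M.~Goffeng, \emph{Realizing the analytic surgery group of Higson and Roe geometrically, part II: relative $\eta$-invariants}, Math. Ann. \textbf{366} (2016), 1319--1363.

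\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem[HR10]{HR}
N.~Higson and J.~Roe, \emph{$K$-homology, assembly and rigidity theorems for relative eta invariants}, Pure Appl. Math. Q. \textbf{6} (2010), 555--601.

\bibitem[JL18]{JL}
B.~Jiang and H.~Liu, \emph{Additive higher rho invariant for structure group in differential point of view}, arXiv:1804.09026.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Annals of Mathematics Studies 88, Princeton University Press, 1977.

\bibitem[KMM13]{KMM}
P.~K\"uhl, T.~Macko and A.~Mole, \emph{The total surgery obstruction revisited}, M\"unster J. Math. \textbf{6} (2013), 181--269; arXiv:1104.5092.

\bibitem[PZ16]{PZ}
P.~Piazza and V.~F. Zenobi, \emph{Additivity of the rho map on the topological structure group}, arXiv:1607.07075.

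\bibitem[Ran80a]{Ran80I}
A.~A. Ranicki, \emph{The algebraic theory of surgery. I. Foundations}, Proc. London Math. Soc. (3) \textbf{40} (1980), 87--192.

\bibitem[Ran80b]{Ran80II}
A.~A. Ranicki, \emph{The algebraic theory of surgery. II. Applications to topology}, Proc. London Math. Soc. (3) \textbf{40} (1980), 193--283.

\bibitem[Ran92]{Ran92}
A.~A. Ranicki, \emph{Algebraic $L$-theory and topological manifolds}, Cambridge Tracts in Mathematics 102, Cambridge University Press, 1992.

\bibitem[Ran09]{Ran09}
A.~A. Ranicki, \emph{A composition formula for manifold structures}, Pure Appl. Math. Q. \textbf{5} (2009), 701--727; arXiv:math/0608705.

\bibitem[Wal99]{Wall}
C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second edition, Mathematical Surveys and Monographs 69, American Mathematical Society, 1999.

\bibitem[Wei99]{Wei}
S.~Weinberger, \emph{Higher $\rho$-invariants}, Contemp. Math. \textbf{231} (1999), 315--320; arXiv:math/9712290.

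\bibitem[WXY21]{WXY}
S.~Weinberger, Z.~Xie and G.~Yu, \emph{Additivity of higher rho invariants and nonrigidity of topological manifolds}, Comm. Pure Appl. Math. \textbf{74} (2021), 3--113; arXiv:1608.03661.

\end{thebibliography}

\end{document}
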